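# Slow Relaxation and Marginal Stability of Spin Glasses on Quenched φ³ Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $J=\pm1$ Ising spin glass on quenched $\phi^3$ graphs, started with all spins up. We prove that in infinite volume the magnetization decays more slowly than any exponential at every temperature $0<T\le T_c$, for both Metropolis and heat-bath dynamics. The cause is that every state approached by the dynamics is marginally stable. At $T_c$ we also prove that the excess free energy is at least $c\,t^{-4}$. The results hold for every degree $z\ge3$. We do not obtain the decay exponents of the magnetization or of the energy.

---

A quenched $\phi^z$ graph is a random graph with $z$ edges at each vertex. It looks like a tree near a typical vertex but has no surface, so a spin glass placed on it is a mean field model with local interactions. A basic dynamical question is how the magnetization $m(t)$ of such a system disappears.

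Gardner, Derrida and Mottishaw, Eissfeller and Opper, and Ferraro found power law relaxation in the Sherrington-Kirkpatrick (SK) model [1]. Baillie, Johnston, Marinari and Naitza [2] simulated $\phi^3$ graphs with up to 4000 vertices. For $T_c/2\le T\le T_c$ they fitted $m(t)\sim t^{-\mu}$ with $\mu\simeq\frac23T/T_c$, and a similar law for the energy.

The true asymptotics remain in dispute. Parisi, Ranieri, Ricci-Tersenghi and Ruiz-Lorenzo [3] predicted the mean field value $\mu=5/4$ at $T_c$. Bernaschi et al. [4], using much larger graphs of degree four, found evidence that below $T_c$ the memory of early configurations never vanishes. All these scenarios require the decay not to be exponential. As far as we know, this has not been proved on these graphs at any temperature.

Rigorous work on slow spin glass dynamics mostly concerns times that grow with the volume, as in [5] for the SK model. The closest result at fixed times is that of Huang and Sellke [6], who show that Langevin dynamics of spherical models does not find stable wells. On the tree, it is known that a local algorithm cannot produce the paramagnetic state below $T_c$ [7]. Neither result bounds $m(t)$ from below.

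We give such a bound in the whole spin glass phase. Fix $z\ge3$ and a random $z$-regular graph on $N$ vertices, of which we use only that it is locally a tree. The energy is $-\sum_{xy}J_{xy}\sigma_x\sigma_y$, with independent fair signs $J_{xy}$. We put $\theta=\tanh\beta$, so that $T\le T_c$ means $(z-1)\theta^2\ge1$.

Time is continuous, and the spin at $x$ flips at rate $c_x(\sigma)=w(\sigma_x\sum_yJ_{xy}\sigma_y)$. The function $w$ is nonincreasing, takes values in $(0,1]$ and satisfies $w(a)=e^{-2\beta a}w(-a)$. This covers Metropolis and heat-bath updates in random order. Let $m(t)$ be the limit as $N\to\infty$ of the mean magnetization per spin, starting from $\sigma\equiv+1$.

**Theorem 1.** *For every $0<T\le T_c$ we have $m(t)>0$ and*
$$\lim_{t\to\infty}\frac1t\log m(t)=0 .$$

The proof has two parts. We first show that the states reached at late times have arbitrarily slow modes (Theorem 2). We then show that the memory of the initial condition can be handed from one such mode to the next. The free energy is treated last (Theorem 3). Constants $c,C>0$ depend only on $z,\beta,w$ unless a subscript indicates otherwise.

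We begin by removing the disorder. On the $z$-regular tree with root $o$, choose a fair sign $g_o$, extend it by $g_xg_y=J_{xy}$, and put $X_t(x)=g_x\sigma_x(t)$. Then $X_t$ follows the *ferromagnetic* dynamics from independent fair spins. Let $\nu_t$ be its law, $L$ its generator and $P_t$ its semigroup.

We use standard properties of this process [8]. It has a monotone coupling, so $P_t$ preserves increasing functions. Also, $X_t(o)$ is determined by the initial spins and update marks within distance $\ell$, except with probability at most $(Ct/\ell)^\ell$. This justifies passing to the tree, and gives $m(t)=E[X_0(o)X_t(o)]$.

A *factor* is a process on the tree obtained from i.i.d. vertex labels by a measurable rule that commutes with automorphisms. It is a *block factor* if the rule has finite range. A *local limit* is a weak limit of laws of block factors. Each $X_t$ is a factor, so each $\nu_t$ and each limit point of $\nu_t$ is a local limit. We need two known inequalities for a factor $Y$. If $Y$ is square integrable and $x,y$ are at distance $k$, then [9]
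$$|\mathrm{Corr}(Y_x,Y_y)|\le(k+1)(z-1)^{-k/2}.\tag{1}$$
If $Y$ takes finitely many values and $x\sim y$, the Shannon entropies satisfy [10]
$$\tfrac z2\,\mathrm{Ent}(Y_x,Y_y)\ge(z-1)\,\mathrm{Ent}(Y_x).\tag{2}$$

The first lemma is the free energy argument of Holley, adapted to trees by Shriver [11]. We include it for our rates.

**Lemma 1.** *Every limit point of $\nu_t$ as $t\to\infty$ is a Gibbs measure.*

*Proof.* Run the ferromagnet from the uniform law on a $z$-regular graph with $N$ vertices and large girth. Let $p_t$ be its law and $D(t)$ the relative entropy from equilibrium, so $D(0)\le z\beta N$. Write $\sigma^x$ for $\sigma$ flipped at $x$, and put $A=p_t(\sigma)c_x(\sigma)$, $B=p_t(\sigma^x)c_x(\sigma^x)$. By Cauchy-Schwarz,
$$-D'(t)=\tfrac12\sum_{x,\sigma}(A-B)\log\frac AB\ \ge\ c\sum_x\Big(\sum_\sigma|A-B|\Big)^2 .$$
If $|g|\le1$ and $g$ does not depend on $\sigma_x$, then $|E[\sigma_xc_xg]|\le\sum_\sigma|A-B|$. Letting the girth diverge gives $\int_0^\infty(E_{\nu_t}[\sigma_oc_og])^2dt<\infty$ for each local $g$ not depending on $\sigma_o$. The integrand has bounded derivative, so it tends to zero. Every limit point therefore satisfies $E[\sigma_oc_og]=0$ for all such $g$, which is the Gibbs condition at one site. ∎

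We now turn to the stability of these limits. Conditioning a Gibbs measure $\nu$ on its tail gives a random pure state. Pure states are Markov chains described by cavity fields [12]:
$$h_{x\to y}=\sum_{v\sim x,\ v\ne y}f(h_{v\to x}),\qquad H_x=\sum_{v\sim x}f(h_{v\to x}),\qquad f(h)=\operatorname{artanh}(\theta\tanh h).$$
The magnetization at $x$ is $M_x=\tanh H_x$. The law on an edge is proportional to $\exp(\beta\sigma_x\sigma_y+h_{x\to y}\sigma_x+h_{y\to x}\sigma_y)$. The fields are limits of those computed in large balls with boundary condition $\sigma$, so they are equivariant functions of $\sigma$. They are bounded by $z\beta$, and $c\le f'\le\theta$ on this range.

Let $\chi(x,y)$ be the correlation coefficient of $\sigma_x$ and $\sigma_y$ in the pure state. It is the product of the edge correlations $\rho_{xy}\in(0,\theta]$ along the path, where
$$\rho_{xy}=f'(h_{y\to x})\sqrt{\frac{1-M_x^2}{1-M_y^2}},\qquad \rho_{xy}^2=f'(h_{x\to y})f'(h_{y\to x}).$$
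Direct multiplication gives $Q\chi=I$ for the nearest-neighbour matrix
$$Q(x,x)=1+\sum_{y\sim x}\frac{\rho_{xy}^2}{1-\rho_{xy}^2},\qquad Q(x,y)=-\frac{\rho_{xy}}{1-\rho_{xy}^2}\quad(x\sim y).$$
This is the rescaled Hessian of the Bethe free energy. Its absolute row sums are bounded by a constant $\Lambda$. Mean field theory has long predicted that the relevant glassy states have a gapless Hessian [13]. The next theorem proves this for all states that are local limits.

**Theorem 2.** *Let $0<T\le T_c$, and let $\nu$ be a Gibbs measure that is a local limit and is invariant under the global spin flip. Then no constant bounds the $\ell^2$ operator norm of $\chi$ almost surely. Moreover, the autocorrelation $C_\nu(u)=E_\nu[\sigma_oP_u\sigma_o]$ satisfies*
$$\lim_{u\to\infty}\frac1u\log\big(C_\nu(u)-C_\nu(\infty)\big)=0 .$$

*Proof.* Suppose that $\|\chi\|\le1/\lambda$ almost surely, so that $Q\ge\lambda$. If $H_o$ is almost surely constant, symmetry forces all fields to vanish. Then $\sum_y\chi(o,y)^2=\sum_y\theta^{2|y|}=\infty$, a contradiction. Hence $\mathrm{Var}\,H_o>0$.

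We shall construct pure states arbitrarily close to one another, and show that their difference can be neither diffuse nor sparse. The construction by partial resampling follows [14] and [6].

*Step 1: three replicas.* Take block factors $\Phi_n$ whose laws tend to $\nu$. Independently, give each vertex three independent labels with probability $p$, and three identical labels otherwise. Applying $\Phi_n$ to the three label fields gives configurations $\sigma,\sigma',\sigma''$.

Fix a small $a>0$ and a local function $g$ within $a/4$ of $H_o$ in $L^2(\nu)$. The norm $\|g(\sigma')-g(\sigma'')\|_2$ is continuous in $p$ and vanishes at $p=0$. For large $n$ it exceeds $a$ at $p=1$. Choose $p$ so that it equals $a$, and take a subsequential limit in $n$.

We obtain an invariant, exchangeable coupling of three copies of $\nu$. Write $\delta H=H'-H''$, $\delta M=M'-M''$ and $\delta_{x\to y}=h'_{x\to y}-h''_{x\to y}$. Then
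$$\Delta:=\|\delta H_o\|_2\in[a/2,\,3a/2].$$
Thus $\Delta$ is positive and can be made arbitrarily small.

Let $\mathcal K$ be the space of $L^2$ functions of the triple that are invariant under automorphisms fixing $o$ and odd under $\sigma'\leftrightarrow\sigma''$. Each $\varphi\in\mathcal K$ defines an equivariant field $\varphi_x$. Build $Q$ from the first replica. By invariance, $\varphi\mapsto(Q\varphi)_o$ is self-adjoint on $\mathcal K$. We claim that
$$\lambda\le Q\le\Lambda\quad\text{on }\mathcal K.\tag{3}$$

The upper bound is clear. For the lower bound we may take $\varphi$ local. Fix an integer $R$. Replace each $\rho_{xy}$ by its conditional expectation given the spins of $\sigma$ in a large ball around the edge, and call the resulting matrix $\tilde Q$. Say that $x$ is *good* if the submatrix of $\tilde Q$ on the ball of radius $2R$ around $x$ is at least $\lambda-1/R$. This is a local event, and its probability tends to one as the approximation improves.

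For any configuration and any $v\in\ell^2$ supported on good sites,
$$\langle v,\tilde Qv\rangle\ge(\lambda-C/R)\|v\|^2.$$
To see this, cut the tree at every $R$-th level, which leaves pieces of diameter less than $2R$. Then average over the $R$ possible offsets, noting that each edge is cut for only one of them.

At stage $n$ of the construction, condition on the first label field and on the set of resampled vertices. The variables $\tilde\varphi_x=\varphi_x1\{x\text{ good}\}$ then have mean zero and finite range of dependence. Their conditional covariance $\Gamma$ is a bounded, positive, equivariant operator supported on good sites. Since any two vertices are exchanged by an automorphism, $A\mapsto E\,A(o,o)$ is a trace on equivariant operators. Hence
$$E[\tilde\varphi_o(\tilde Q\tilde\varphi)_o]=E\,(\Gamma^{1/2}\tilde Q\,\Gamma^{1/2})(o,o)\ge(\lambda-C/R)\,E\tilde\varphi_o^2 .$$
Let $n\to\infty$, then $\tilde Q\to Q$, then $R\to\infty$. This proves (3).

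*Step 2: small differences carry little weight.* Let $a_{x\to y}\in[c,\theta]$ be the slope of the chord of $f$ between $h'_{x\to y}$ and $h''_{x\to y}$. The cavity equations give
$$\delta H_x=\sum_{y\sim x}a_{y\to x}\delta_{y\to x},\qquad \delta_{y\to x}=\frac{\delta H_y-a_{x\to y}\delta H_x}{1-a_{x\to y}a_{y\to x}}.\tag{4}$$
Let $D_x$ be the largest difference between cavity fields of any two of the three replicas, on edges incident to $x$. By (4) and exchangeability, $ED_o^2\le C\Delta^2$. On these edges the slopes differ from the values $f'(h)$ of the first replica by $O(D_x)$. So (4) shows that the element $\xi_x=\sqrt{1-M_x^2}\,\delta H_x$ of $\mathcal K$ satisfies $|(Q\xi)_x|\le CD_x^2$.

For any $\ell$ write
$$\xi=(1-Q/\Lambda)^\ell\xi+p_\ell(Q)\,Q\xi,$$
with $p_\ell$ a polynomial of degree $\ell-1$. By (3), the first term has norm at most $(1-\lambda/\Lambda)^\ell\Delta$. At $o$ the second is at most $C_\ell D_*^2$ in absolute value, where $D_*=\max_{|x|\le\ell}D_x$ and $ED_*^2\le C_\ell\Delta^2$. Treating the cases $D_*\le\sqrt b$ and $D_*>\sqrt b$ separately, we find
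$$E[\delta H_o^2;\,|\delta H_o|\le b]\le\big(C(1-\lambda/\Lambda)^{2\ell}+C_\ell b\big)\Delta^2 .$$
Optimizing over $\ell$ gives a function $\eta$, independent of the coupling, such that
$$E[\delta H_o^2;\,|\delta H_o|\le b]\le\eta(b)\Delta^2,\qquad \eta(b)\to0\ \text{ as }b\to0.\tag{5}$$

*Step 3: differences rarely travel both ways along an edge.* For $x\sim y$ put $W=E\min(\delta_{x\to y}^2,\delta_{y\to x}^2)$. We show that $W=o(\Delta^2)$ as $\Delta\to0$.

The symmetrized relative entropies between the two pure states, on a vertex and on an edge, are
$$j_x=\delta H_x\,\delta M_x\le\delta H_x^2,\qquad j_{xy}=\delta_{x\to y}\,\delta M_x+\delta_{y\to x}\,\delta M_y .$$
Since $\sum_y\delta_{x\to y}=(z-1)\delta H_x$, we have $\frac z2Ej_{xy}=(z-1)Ej_x$. Given $\sigma_x$, the field on $\sigma_y$ is $\beta\sigma_x+h_{y\to x}$. The chain rule and Pinsker's inequality therefore give $j_{xy}\ge j_x+c\,\delta_{y\to x}^2$, and likewise with $x,y$ exchanged. Using $\max(j_x,j_y)=j_x+j_y-\min(j_x,j_y)$, we obtain
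$$cW\le\tfrac z2E\min(j_x,j_y)-Ej_x=\int_0^\infty\Big[\tfrac z2P(j_x>s,\ j_y>s)-P(j_x>s)\Big]ds.\tag{6}$$

Inequality (2) holds for $Y_x=1\{j_x>s\}$, by local approximation and passage to the limit. It says that the mutual information $I$ of $Y_x$ and $Y_y$ is at most $\frac2z\mathrm{Ent}(Y_x)$. Write $\alpha=P(Y_x=1)$ and $\alpha r=P(Y_x=Y_y=1)$. Then
$$I\ge\alpha r\log(r/\alpha)-\alpha r\ge\alpha r\log(1/\alpha)-2\alpha,\qquad \mathrm{Ent}(Y_x)\le\alpha\log(1/\alpha)+\alpha .$$
So the integrand in (6) is at most $C\alpha/\log(1/\alpha)$. This is the known fact that sparse factor sets have average degree at most about two [15].

For $s\ge b^4$ we have $\alpha\le\Delta^2/b^4$, so this range contributes at most $C\Delta^2/\log(b^4/\Delta^2)$ to (6). The range $s<b^4$ contributes at most $\frac z2E\min(j_x,b^4)$, which is at most $\frac z2(\eta(b)+b^2)\Delta^2$ by (5). Letting $\Delta\to0$ and then $b\to0$ gives $W=o(\Delta^2)$.

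*Step 4: large differences cannot be sustained.* At a vertex $x$ put $u_v=a_{v\to x}\delta_{v\to x}$ and $U=\sum_vu_v$, so that $\delta_{x\to v}=U-u_v$. Let $e_x=\max_v\min(|u_v|,|U-u_v|)$, for which $Ee_x^2\le zW$.

Every $u_v$ is within $e_x$ of $0$ or of $U$. If two or more of them exceed $e_x$ in absolute value, summing gives $|U|\le ze_x$. In either case all but the largest of the $|u_v|$ are at most $(z+1)e_x$. Consequently
$$|\delta H_x|\le\theta\max_v|\delta_{v\to x}|+Ce_x,\qquad |\delta_{x\to y}|\le\theta\max_{v\ne y}|\delta_{v\to x}|+Ce_x .$$
Iterating $\ell$ times gives $|\delta H_o|\le C\theta^\ell+C\max_{|x|\le\ell}e_x$. Choosing $\ell$ with $C\theta^\ell\le b/2$, we get $P(|\delta H_o|>b)\le C_bW$.

Now fix $b$ with $\eta(b)\le\frac12$. Since $\delta H_o$ is bounded, (5) yields $\Delta^2\le\frac12\Delta^2+C_bW$. This contradicts Step 3, and proves that $\chi$ has no uniform bound.

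*Step 5: the dynamics.* By reversibility, $C_\nu(u)=\int e^{-\gamma u}\,n(d\gamma)$ for a probability measure $n$ on $[0,\infty)$. It suffices to show that $n$ charges every interval $(0,\gamma_0)$.

Suppose it does not. As $n$ is the average of the spectral measures in the pure states, the same holds for every spin in almost every pure state. In a pure state the kernel of $L$ consists of the constants, because a function unchanged by single flips is tail measurable. So every finite sum $F=\sum_xv_x(\sigma_x-M_x)$ has its spectrum in $[\gamma_0,\infty)$, and
$$\gamma_0\,\mathrm{Var}\,F\le-\langle F,LF\rangle\le2\sum_xv_x^2 .$$
This bounds $\|\chi\|$ uniformly, which we have excluded. ∎

Let us now pass from these limiting states to the magnetization. Write $\nabla_xF(\sigma)$ for the change in $F$ when $\sigma_x$ goes from $-1$ to $+1$, and define
$$G^x_t(\sigma)=\tfrac12\nabla_xP_t\sigma_x(\sigma),\qquad G_t=G_t^o .$$
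In the monotone coupling, $G_t(\sigma)$ is the probability that two copies which initially differ only at $o$ still differ there at time $t$. It is continuous in $\sigma$, and $m(t)=E_{\nu_0}G_t$.

**Lemma 2.** *Let $0<T\le T_c$ and $\varepsilon>0$. There are $u\ge1/\varepsilon$ and $s_0$ such that $E_{\nu_s}G_u\ge e^{-\varepsilon u}$ for all $s\ge s_0$.*

*Proof.* The limit points $\nu$ of $\nu_s$ form a compact set, and Theorem 2 applies to each of them by Lemma 1. Put
$$R_\nu(u)=-C_\nu'(u)=2E_\nu[c_oG_u]=\int\gamma e^{-\gamma u}\,n(d\gamma).$$
By log-convexity $u^{-1}\log(R_\nu(u)/R_\nu(0))$ is nondecreasing, and by Step 5 it tends to zero. The sets $\{\nu:R_\nu(u)>R_\nu(0)e^{-\varepsilon u/2}\}$ are therefore open, increase with $u$, and cover all limit points. By compactness each of them contains all limit points once $u$ is large. Since $R_\nu(0)\ge c$, we then have $E_\nu G_u>e^{-\varepsilon u}$ at every limit point, for $u$ large enough. Continuity of $G_u$ finishes the proof. ∎

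These bounds cannot simply be multiplied over successive time windows. Conditioning on the survival of a discrepancy biases its surroundings, which may then no longer be typical. We get around this by letting the discrepancy move to a better site between windows.

**Lemma 3.** *There is a constant $K$ such that the following hold for all $\sigma$, all $t,u\ge0$ and all integers $k\ge1$, with $\tau=Kk$.*

1. *$G_{t+u}(\sigma)\ge e^{-2u}G_t(\sigma)$ and $G_{t+u}(\sigma)\ge e^{-2u}E_\sigma G_t(X_u)$.*
2. *$G_{t+u}(\sigma)\ge E_\sigma[G_t(X_u);\mathcal D]$, for an event $\mathcal D$ not depending on $t$, with $P_\sigma(\mathcal D)=G_u(\sigma)$.*
3. *$G_{t+2\tau}(\sigma)\ge e^{-Ck}E_\sigma[\max_{|x|=k}G_t^x(X_\tau);\mathcal E]$, for an event $\mathcal E$ with $P_\sigma(\mathcal E)\ge1-e^{-k}$.*

*Proof.* For part 2, couple the copies $X^+\ge X^-$ started with $\sigma_o=\pm1$, one of which is $X$. Let $\mathcal D$ be the event that they differ at $o$ at time $u$. On $\mathcal D$, the increasing function $F=P_t\sigma_o$ satisfies $F(X_u^+)-F(X_u^-)\ge\nabla_oF(X_u)$. Off $\mathcal D$ the difference is nonnegative. Taking expectations proves part 2.

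For the other parts we use a discrete analogue of the Helffer-Sjöstrand representation [16]. Put $b_{xy}(\sigma)=|c_y(\sigma)-c_y(\sigma^x)|$. Expanding the generator site by site, and using the monotonicity of the rates, gives
$$\nabla_xLF(\sigma)=L\nabla_xF(\sigma)-\big(c_x(\sigma)+c_x(\sigma^x)\big)\nabla_xF(\sigma)+\sum_{y\sim x}b_{xy}(\sigma)\nabla_yF(\sigma^x).$$
Let $F$ be continuous and increasing with summable gradients, as $P_t\sigma_o$ is. Put $g_t(\sigma,x)=\nabla_xP_tF(\sigma)\ge0$. Duhamel's formula gives, for any neighbour $y$ of $x$,
$$g_t(\sigma,x)\ge e^{-2t}E_\sigma g_0(X_t,x)+E_\sigma\int_0^te^{-2s}\,b_{xy}(X_s)\,g_{t-s}\big((X_s)^x,y\big)\,ds.\tag{7}$$

The first term, with $F=P_t\sigma_o$, gives the second inequality of part 1. With $F=\sigma_o$ it shows that $P_u\sigma_o-e^{-2u}\sigma_o$ is increasing. Applying $P_t$ then gives the first inequality of part 1.

Call a flip of $x$ *usable* for $y$ if $b_{xy}>0$ at that moment. In that case $b_{xy}\ge b_*$ for a constant $b_*>0$, since the rates take finitely many values. Flips of $x$ occur at rate $c_x\le1$. So the expected integral in (7) is at least the expected sum of $e^{-2s}b_{xy}(X_s)g_{t-s}(X_s,y)$ over the flip times $s\le t$ of $x$. We keep only the first usable flip.

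Follow the path $o=x_0,\dots,x_k=x$, waiting at each $x_i$ for a flip usable for $x_{i+1}$. Let $S_x$ be the arrival time at $x$. Iterating with the strong Markov property gives
$$\nabla_oP_\tau F(\sigma)\ge\zeta\,E_\sigma[\nabla_xF(X_\tau);\,S_x\le\tau],\qquad \zeta=b_*^ke^{-2\tau}.\tag{8}$$

By detailed balance, the ratio $c_y(\sigma)/c_y(\sigma^y)$ changes when a neighbour $x$ of $y$ is flipped. Hence at least one of $b_{xy}(\sigma)$ and $b_{xy}(\sigma^y)$ is positive. It follows that a usable flip occurs in each unit of time with conditional probability at least $c$, whatever the past. For large $K$ we thus have $P_\sigma(S_x>Kk)\le(ez)^{-k}$. The event $\mathcal E=\{S_x\le\tau\text{ for all }|x|=k\}$ then has probability at least $1-e^{-k}$.

Apply (8) with $o$ and $x$ exchanged and $F=\sigma_o$. This gives $\nabla_xP_\tau\sigma_o\ge\zeta$, so $P_\tau\sigma_o-\frac\zeta2\sigma_x$ is increasing. Applying $P_t$ gives $\nabla_xP_{t+\tau}\sigma_o\ge\zeta G_t^x$. Now (8) with $F=P_{t+\tau}\sigma_o$ yields
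$$G_{t+2\tau}(\sigma)\ge\tfrac12\zeta^2E_\sigma[G_t^x(X_\tau);\mathcal E].$$
Averaging over the at most $z^k$ choices of $x$ proves part 3. ∎

*Proof of Theorem 1.* Positivity follows from part 1 of Lemma 3 and $G_0=1$. Fix $\varepsilon$, take $u,s_0$ from Lemma 2, and put $q=e^{-\varepsilon u}\le1/e$. Choose $k=\lceil C_0\varepsilon u\rceil$, with an absolute constant $C_0$ so large that
$$4(k+1)^22^{-k}/q+e^{-k}\le q/4 .$$
Let $\tau=Kk$. Write $\mathcal A(s,t,a)$ for the statement $\nu_s(G_t\ge a)\ge1-q/2$. We claim that for $s\ge s_0$,
$$\mathcal A(s+\tau+u,\ t,\ a)\ \Longrightarrow\ \mathcal A(s,\ t+u+2\tau,\ ae^{-C_1\varepsilon u}),\tag{9}$$
where $C_1$ does not depend on $\varepsilon$.

First start the process from $\nu_{s+\tau}$. The event $\mathcal D$ has probability at least $q$ by Lemma 2, while $G_t(X_u)<a$ has probability at most $q/2$. So $\mathcal D\cap\{G_t(X_u)\ge a\}$ has probability at least $q/2$. Its conditional probability is then at least $q/4$ for a set of starting configurations of measure at least $q/4$. By part 2 of Lemma 3,
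$$\nu_{s+\tau}(G_{t+u}\ge aq/4)\ge q/4 .$$

Next, $Y_x=1\{G^x_{t+u}(X_{s+\tau})\ge aq/4\}$ is a factor with mean $p\ge q/4$. A point of the sphere $|x|=k$ has at most $(z-1)^i$ points of that sphere at distance $2i$. By (1), the average of $Y$ over the sphere has variance at most $p(k+1)^22^{-k}$. By Chebyshev's inequality, $Y$ vanishes on the whole sphere with probability at most $4(k+1)^22^{-k}/q$.

Thus, starting from $\nu_s$, with probability at least $1-q/4$ the event $\mathcal E$ occurs and some site of the sphere has $Y_x=1$. By Markov's inequality, this has conditional probability at least $\frac12$ outside a set of starting configurations of measure at most $q/2$. For the remaining configurations, part 3 of Lemma 3 gives $G_{t+u+2\tau}\ge e^{-Ck}aq/8$. This proves (9).

The statement $\mathcal A(s,0,1)$ is true for every $s$. Applying (9) $n$ times gives $\mathcal A(s_0,\,n(u+2\tau),\,e^{-C_1\varepsilon un})$. By part 1 of Lemma 3,
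$$m\big(s_0+n(u+2\tau)\big)\ge\tfrac12e^{-2s_0}e^{-C_1\varepsilon un},$$
and intermediate times cost at most a further factor $e^{-2(u+2\tau)}$. Hence $\liminf t^{-1}\log m(t)\ge-C_1\varepsilon$. Since $\varepsilon$ is arbitrary and $m\le1$, the theorem follows. ∎

Two remarks complete the discussion of the magnetization. First, the restriction on temperature is needed. For heat-bath dynamics with $z\theta<1$, path coupling gives $m(t)\le e^{-(1-z\theta)t}$. In Theorem 2 the threshold is exact, since for $T>T_c$ the free state is pure, has bounded $\chi$, and is a factor [17]. We do not determine the decay of $m(t)$ just above $T_c$.

Second, the plateaus reported in [2] at $T_c$ need not indicate remanence. By gauge symmetry an equilibrium configuration is uniformly distributed after averaging over $J$. Its magnetization has mean absolute value about $\sqrt{2/\pi N}$, which is $0.0126$ for $N=4000$ and $0.0146$ for $N=3000$. The reported values are $0.013$ and $0.0145$.

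We come finally to the thermodynamic relaxation, where at the critical point we do obtain a power law. Let $F_N(t)$ be the mean energy minus $T$ times the entropy of the law of $\sigma(t)$, per spin and averaged over the disorder. Let $F_N^{\rm eq}$ be its equilibrium value.

**Theorem 3.** *At $T=T_c$, for all $t\ge1$,*
$$\liminf_{N\to\infty}\big(F_N(t)-F_N^{\rm eq}\big)\ge c\,t^{-4}.$$
*In particular, the energy and the entropy cannot both approach equilibrium faster than this power.*

*Proof.* Fix the graph and put $\tau_{xy}=J_{xy}\sigma_x\sigma_y$. Let $\mathbb P$ be the joint law of $(J,\sigma(t))$. Let $\mathbb P^*$ be the usual planted law, with density $\prod_e(1+\theta\tau_e)$ relative to the uniform one. Under $\mathbb P^*$ the $\tau_e$ are independent with mean $\theta$. With $Z$ the partition function,
$$D(\mathbb P\,\|\,\mathbb P^*)=\beta N\big(F_N(t)-F_N^{\rm eq}\big)+\log EZ-E\log Z .$$

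The last difference is $o(N)$. Indeed, $EZ^2/(EZ)^2$ is the ferromagnetic partition function at $\tanh\beta'=\theta^2$, divided by $2^N(\cosh\beta')^{zN/2}$. On locally tree-like graphs this ratio is $e^{o(N)}$ whenever $(z-1)\tanh\beta'\le1$ [18]. Hence $Z\ge EZ/2$ with probability at least $e^{-o(N)}$, and concentration of $\log Z$ in the couplings gives the assertion.

Now reveal the $\tau_e$ in the order of independent uniform times in $[0,1]$. The chain rule and Pinsker's inequality give
$$D(\mathbb P\,\|\,\mathbb P^*)\ge\tfrac12\sum_eE\big(E[\tau_e\mid\text{earlier edges}]-\theta\big)^2.\tag{10}$$
We bound each term with a local test function, whose moments may be computed on the tree. There $\tau_{xy}=X_t(x)X_t(y)$.

Write the spin correlation at distance $k$ as $\gamma_k\theta^k$, so that $\gamma_0=1$. By the finite speed of propagation, $|\gamma_k|\le\frac12$ for all $k\ge r=\lceil Ct\rceil$. Choose $j\le r$ maximizing $B=|\gamma_j-1|$. Then $B\ge\frac12$, and $|\gamma_k|\le3B$ for every $k$.

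Suppose that $e=\{o,y\}$ is revealed at time $p\ge1-1/(2r)$, and put
$$S=\sum_x(\theta/p)^{|x|}\,X_t(o)X_t(x)\,1\{\text{the path from }o\text{ to }x\text{ is already revealed}\}.$$
The sum runs over $|x|<j$ on the side of $o$ away from $y$. Thus $S$ is a function of the earlier edges. Since $(z-1)\theta^2=1$,
$$E[S(\tau_e-\theta)]=\theta\sum_{k<j}(\gamma_{k+1}-\gamma_k)=\theta(\gamma_j-1).$$

To bound $ES^2$, classify pairs of paths by their common length $i$ and their remaining lengths $i',i''$. There are at most $(z-1)^{i+i'+i''}$ such pairs. Each contributes at most $3Bp^{-i}\theta^{2(i+i'+i'')}$, and $p^{-i}\le2$. So $ES^2\le6Br^3$.

By Cauchy-Schwarz, the term of (10) for $e$, conditioned on $p$, is at least $\theta^2/(12r^3)$. Integrating over $p$ and summing over edges gives $D(\mathbb P\|\mathbb P^*)\ge cNr^{-4}-o(N)$. ∎

To conclude, the slow relaxation seen in [2] is a property of the infinite system at every positive temperature up to and including $T_c$. The states approached by the dynamics are marginal, and this prevents the initial magnetization from being lost at any exponential rate. Our bound on $m(t)$ falls short of a power law. It does not decide between the exponents of [2], those of [3] and the permanent memory proposed in [4]. The only power law proved here is that of Theorem 3, and we do not expect its exponent to be optimal.

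**References**

[1] E. Gardner, B. Derrida and P. Mottishaw, J. Physique 48 (1987) 741; H. Eissfeller and M. Opper, Phys. Rev. Lett. 68 (1992) 2094; G. Ferraro, preprint, as discussed in [2].

[2] C. Baillie, D. A. Johnston, E. Marinari and C. Naitza, *Dynamic behavior of spin glass systems on quenched φ³ graphs*, cond-mat/9606194.

[3] G. Parisi, P. Ranieri, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, *Mean field dynamical exponents in finite-dimensional Ising spin glass*, cond-mat/9702030.

[4] M. Bernaschi, A. Billoire, A. Maiorano, G. Parisi and F. Ricci-Tersenghi, *Strong ergodicity breaking in aging of mean field spin glasses*, arXiv:1906.11195.

[5] M. Sellke, *Exponentially slow mixing of the low temperature SK model*, arXiv:2511.22621; OpenAI, *Universality of critical quench autocorrelations in the Sherrington–Kirkpatrick model*, preprint (2026), github.com/openai/math.

[6] B. Huang and M. Sellke, *Strong low degree hardness for stable local optima in spin glasses*, arXiv:2501.06427.

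[7] R. Lyons, *Factors of IID on trees*, Combin. Probab. Comput. 26 (2017) 285, where the argument is credited to A. Sly.

[8] T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Chapters I, III and IV.

[9] Á. Backhausz, B. Szegedy and B. Virág, *Ramanujan graphings and correlation decay in local algorithms*, arXiv:1305.6784.

[10] Á. Backhausz, B. Gerencsér and V. Harangi, *Entropy inequalities for factors of IID*, arXiv:1706.04937, equation (1). The inequality goes back to Bowen, Rahman and Virág, and Backhausz and Szegedy.

[11] R. Holley, Commun. Math. Phys. 23 (1971) 87; C. Shriver, arXiv:2011.00653.

[12] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter (1988), Chapters 7 and 12.

[13] A. J. Bray and M. A. Moore, J. Phys. C 12 (1979) L441; L. F. Cugliandolo and J. Kurchan, J. Phys. A 27 (1994) 5749.

[14] D. Gamarnik and M. Sudan, Ann. Probab. 45 (2017) 2353; M. Rahman and B. Virág, Ann. Probab. 45 (2017) 1543.

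[15] M. Rahman, *Factor of iid percolation on trees*, SIAM J. Discrete Math. 30 (2016) 2217.

[16] B. Helffer and J. Sjöstrand, J. Stat. Phys. 74 (1994) 349. For birth-death chains see D. Chafaï and A. Joulin, Bernoulli 19 (2013) 1855.

[17] OpenAI, *The sharp factor-of-IID threshold for the free Ising model on regular trees*, preprint (2026), github.com/openai/math. For purity see P. Bleher, J. Ruiz and V. Zagrebnov, J. Stat. Phys. 79 (1995) 473.

[18] A. Dembo and A. Montanari, *Ising models on locally tree-like graphs*, Ann. Appl. Probab. 20 (2010) 565.
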